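\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\New}{New}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A short proof of Lemmens' formulas for the $n$-th row of a toric Betti table}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lemmens determined the first non-zero graded Betti number in row $n$ for the toric variety of an $n$-dimensional normal polytope, and the whole of that row when the interior lattice points span a line. We give a short proof of his theorem over any field. Koszul cycles are written as Laurent polynomials, and both formulas are obtained by dividing out one explicit factor.
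\end{abstract}
\tableofcontents

\section{Introduction}
Fix a field $k$ and an $n$-dimensional normal lattice polytope $\Delta\subseteq\RR^n$. The lattice points of $\Delta$ embed a toric variety $X$ in projective space. We write $\kappa_{p,q}$ for the number of generators of degree $p+q$ at step $p$ of the minimal free resolution of its coordinate ring. This number is placed in column $p$ and row $q$ of the graded Betti table. The table has no non-zero entries below row $n$, and row $n$ is our subject.

For surfaces, the column in which this row starts was found by Schenck \cite{schenck} and Hering \cite{hering}. For Veronese embeddings of $\PP^n$ it was found by Ein and Lazarsfeld \cite{einlazarsfeld}. The value of the first non-zero entry for Veronese surfaces was conjectured by Castryck, Cools, Demeyer and Lemmens \cite{ccdl}. Lemmens then proved the following general result \cite[Theorem 3]{lemmens}. In it, $\Delta^{(1)}$ is the convex hull of the interior lattice points of $\Delta$, and a binomial coefficient with negative lower index is zero.

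\begin{theorem}[Lemmens]\label{main}
Put $S=\Delta\cap\ZZ^n$, $T=\Delta^{(1)}\cap\ZZ^n$, $N=\#S$ and $N^{(1)}=\#T$.
\begin{itemize}
\item We have $\kappa_{p,n}=0$ for all $p<N-N^{(1)}-n$, and for all $p$ if $T$ is empty.
\item Suppose that $\Delta^{(1)}$ is non-empty and not one-dimensional, and that exactly $t$ translates of $T$ lie in $S$. Then
$$\kappa_{N-N^{(1)}-n,n}=\binom{t+N^{(1)}-2}{N^{(1)}-1}.$$
\item Suppose that $\Delta^{(1)}$ is one-dimensional, and that exactly $\ell$ lines parallel to it meet $S$. Then for every $p\geq0$
$$\kappa_{p+N-N^{(1)}-n,n}=(p+1)\binom{N-\ell}{N^{(1)}-p-1}.$$
\end{itemize}
\end{theorem}

The purpose of this article is to give a simpler proof. It also yields the companion result for Veronese modules \cite[Theorem 4]{lemmens}.

\begin{theorem}[Lemmens]\label{veronese}
Let $b\geq0$ and $d\geq b+n+1$, and put $N=\binom{n+d}{n}$, $m=\binom{d-b-1}{n}$ and $t=\binom{b+2n+1}{n}$. Row $n$ of the Betti table of $\bigoplus_{q\geq0}H^0(\PP^n,\mathcal O(b+qd))$, as a module over the symmetric algebra of $H^0(\PP^n,\mathcal O(d))$, starts in column $N-m-n$ with the entry $\binom{t+m-2}{m-1}$.
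\end{theorem}

The only earlier proof of theorem \ref{main} that we know of is the one in \cite{lemmens}. It uses duality to reduce to the kernel of a single Koszul differential, and we do the same. It then writes down elements of this kernel and shows that they form a basis. This takes several inductions, a lemma on the shape of supports with a number of cases, and a lexicographic descent.

We replace all of that by a divisibility argument. A cycle is a Laurent polynomial $F(x_0,\ldots,x_p)$ that vanishes for $x_0=x_1,\ldots,x_0=x_p$. These are $p$ independent linear conditions on the $\#T$ coefficients of $F$ with respect to $x_0$. If $p\geq\#T$ they force $F=0$. If $p=\#T-1$ they force $F$ to be a rational multiple of the determinant $D=\det(x_i^Q)_{0\leq i\leq p,\,Q\in T}$. Should a denominator occur, symmetry gives $D$ so many factors that $T$ must lie on a line. And if $T$ lies on a line, then $F$ is a polynomial in one variable with $p$ known roots.

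Several ingredients are borrowed. Studying Koszul cohomology through sections on a Cartesian power that vanish on diagonals goes back to Green \cite{green2}; see also \cite{ely}. Our lemma \ref{dictionary} is an elementary instance, and is essentially the passage from wedge products to tensor products in \cite{lemmens}. Proposition \ref{vanishing} is a case of Green's vanishing theorem \cite[Theorem 3.a.1]{green1}. Cycles of determinantal shape occur in \cite{bcr,einlazarsfeld,lemmens}. Finally, D'Andrea and Tabera \cite{dandreatabera} determined when a determinant such as $D$ is irreducible, by means of Bertini's theorem and the algebraic independence of ratios of minors. Their theorem implies our lemma \ref{factors}, and their last step also permutes the rows of $D$ to exclude a factor. We do not use their theorem: the lemma is proved here by counting lattice points.

Section 2 recalls the duality and derives the two theorems from three statements about a kernel. Section 3 proves those statements using only linear algebra and unique factorization.

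\section{Toric rings and their Betti tables}
\subsection*{The coordinate ring and its canonical module}
For $U\subseteq\ZZ^n$ let $V_U$ be the $k$-span of the Laurent monomials $x^P$ with $P\in U$. Let $W$ be the symmetric algebra of $V_S$, a polynomial ring in $N$ variables, and put $c=N-n-1$. Since $\Delta$ is normal, the coordinate ring of $X$ is the graded $W$-algebra
$$R=\bigoplus_{q\geq0}V_{q\Delta\cap\ZZ^n}.$$
We need two textbook facts, valid over every field \cite[Theorem 6.3.5; see also Section 3.6]{brunsherzog}. By Hochster's theorem, $R$ is Cohen--Macaulay of dimension $n+1$. By the theorem of Danilov and Stanley, its graded canonical module is the ideal spanned by the interior monomials:
$$\omega:=\Ext^c_W(R,W(-N))\cong\bigoplus_{q\geq1}V_{\operatorname{int}(q\Delta)\cap\ZZ^n}.$$
In particular $\omega_0=0$ and $\omega_1=V_T$.

\subsection*{Koszul cycles}
Let $Z_p$ be the kernel of the Koszul differential
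$$\delta:\bigwedge^pV_S\otimes V_T\longrightarrow\bigwedge^{p-1}V_S\otimes V_{S+T},$$
$$v_1\wedge\ldots\wedge v_p\otimes w\longmapsto\sum_{j=1}^p(-1)^jv_1\wedge\ldots\wedge\widehat{v_j}\wedge\ldots\wedge v_p\otimes v_jw.$$
Negative exterior powers are zero, so $Z_0=V_T$ and $Z_p=0$ for $p<0$.

Because $R$ is Cohen--Macaulay, its minimal free resolution has length $c$, and $\Hom_W(-,W(-N))$ turns it into the minimal free resolution of $\omega$. A generator of degree $c-p+n$ at step $c-p$ becomes a generator of degree $N-(c-p+n)=p+1$ at step $p$. So $\kappa_{c-p,n}$ is the dimension of $\Tor_p^W(\omega,k)_{p+1}$, which is the homology of
$$\bigwedge^{p+1}V_S\otimes\omega_0\longrightarrow\bigwedge^pV_S\otimes\omega_1\longrightarrow\bigwedge^{p-1}V_S\otimes\omega_2.$$
The left term vanishes, and therefore
\begin{equation}\label{duality}
\kappa_{N-n-1-p,n}=\dim Z_p\qquad\text{for all }p\in\ZZ.
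\end{equation}

\begin{proof}[Proof of theorem \ref{main}, given section 3]
By (\ref{duality}) the three statements concern, in this order, the spaces $Z_j$ with $j\geq N^{(1)}$, the space $Z_{N^{(1)}-1}$, and the spaces $Z_{N^{(1)}-1-p}$. Take $\Gamma=\Delta^{(1)}$ in section 3. The first statement is proposition \ref{vanishing} and the second is theorem \ref{general}. The third is theorem \ref{line} with $r=N^{(1)}-1$ if $p<N^{(1)}$, and for larger $p$ both sides are zero.
\end{proof}

\begin{proof}[Proof of theorem \ref{veronese}, given section 3]
Call the module $M$. As $b<d$, the sum defining it may be taken over all $q\in\ZZ$. Line bundles on $\PP^n$ have no intermediate cohomology, so $M$ is Cohen--Macaulay of dimension $n+1$. Local duality and Serre duality give
$$\Ext^c_W(M,W(-N))\cong\bigoplus_{q\geq1}H^0(\PP^n,\mathcal O(qd-b-n-1)).$$
Thus (\ref{duality}) holds for $M$, with $S$ and $T$ the sets of lattice points of $\Delta=d\Sigma$ and $\Gamma=(d-b-n-1)\Sigma$, where $\Sigma$ is the standard simplex. Here $\#T=m$, and the vectors translating $T$ into $S$ are the $t$ lattice points of $(b+n+1)\Sigma$. Now apply proposition \ref{vanishing} and theorem \ref{general}. If $\Gamma$ is one-dimensional, apply theorem \ref{line} instead of the latter; it gives the same number, since then $n=1$ and $N-\ell=d=t+m-2$.
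\end{proof}

\section{Proof by factorization}
From here on $S=\Delta\cap\ZZ^n$ and $T=\Gamma\cap\ZZ^n$, where $\Delta$ and $\Gamma$ are any two convex lattice polytopes, and $Z_p$ is defined as above. Fix $p\geq0$. Let $A$ be the ring of Laurent polynomials over $k$ in $p+1$ blocks $x_0,\ldots,x_p$ of $n$ variables each, and let $B\subseteq A$ be the ring of Laurent polynomials in $x_1,\ldots,x_p$. The ring $A$ is a unique factorization domain whose units are the non-zero scalar multiples of monomials.

\begin{definition}
The \emph{$x_i$-exponents} of $F\in A$ are the points $P_i$ for which some monomial $x_0^{P_0}\cdots x_p^{P_p}$ occurs in $F$. Their convex hull is denoted $\New_i(F)$. We say that $F$ \emph{involves} $x_i$ if it has at least two $x_i$-exponents. We call $F$ \emph{alternating} if, whenever $1\leq i<j\leq p$, it changes sign on swapping $x_i$ and $x_j$ and vanishes on setting $x_i=x_j$.
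\end{definition}

Multiplying by a unit does not change which blocks are involved. The vanishing condition is only needed in characteristic two.

\begin{lemma}\label{dictionary}
The linear map
$$\iota:x^{P_1}\wedge\ldots\wedge x^{P_p}\otimes x^Q\longmapsto x_0^Q\det\big(x_i^{P_j}\big)_{1\leq i,j\leq p}$$
identifies $\bigwedge^pV_S\otimes V_T$ with the space of all $F\in A$ such that
\begin{itemize}
\item[(a)] $F$ is alternating,
\item[(b)] the $x_0$-exponents of $F$ lie in $T$, and its $x_i$-exponents lie in $S$ for $i\geq1$.
\end{itemize}
It identifies $Z_p$ with the subspace where moreover
\begin{itemize}
\item[(c)] $F$ vanishes on setting $x_0=x_i$, for each $i=1,\ldots,p$.
\end{itemize}
This holds for arbitrary finite sets $S,T\subseteq\ZZ^n$.
\end{lemma}
\begin{proof}
The case $p=0$ is clear, so let $p\geq1$. The standard basis vectors go to non-zero polynomials that satisfy (a) and (b) and have no monomials in common. Hence $\iota$ is injective. Conversely let $F$ satisfy (a) and (b), and let $1\leq i<j\leq p$. On setting $x_i=x_j$, the terms of $F$ whose exponents in these two blocks differ cancel in pairs, while the other monomials stay distinct. So there are no other monomials, and the terms of $F$ group into determinants. Thus $F$ is in the image.

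Set $x_1=x_0$ in $\iota(z)$ and expand the determinants along the first row. The result is $-\iota'(\delta z)$, where $\iota'$ is the analogous injection of $\bigwedge^{p-1}V_S\otimes V_{S+T}$, written in the blocks $x_0,x_2,\ldots,x_p$. So $\delta z=0$ if and only if (c) holds for $i=1$. By (a) it then holds for every $i$.
\end{proof}

We regard $Z_p$ as a subspace of $A$ from now on. If we write $F=\sum_{Q\in T}F_Qx_0^Q$ with $F_Q\in B$, condition (c) becomes the linear system
\begin{equation}\label{system}
\sum_{Q\in T}x_i^QF_Q=0,\qquad i=1,\ldots,p.
\end{equation}
Every minor of its matrix $(x_i^Q)$ is a signed sum of distinct monomials, hence non-zero. So the system has rank $\min(p,\#T)$ over the fraction field of $B$. This proves the following.

\begin{proposition}\label{vanishing}
If $p\geq\#T$ then $Z_p=0$.\qed
\end{proposition}

To keep track of condition (b) when dividing, we use Ostrowski's rule for Newton polytopes \cite{ostrowski}.

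\begin{lemma}\label{newton}
Let $G,H\in A$ be non-zero. Then
$$\New_i(GH)=\New_i(G)+\New_i(H).$$
Consequently, if $U$ is the set of $x_i$-exponents of $H$, then the $x_i$-exponents of $GH$ lie in $S$ if and only if $P+U\subseteq S$ for every $x_i$-exponent $P$ of $G$.
\end{lemma}
\begin{proof}
View $G$ and $H$ as Laurent polynomials in $x_i$ with coefficients in a domain. Order their terms by a linear form $L:\RR^n\to\RR$ that is injective on $\ZZ^n$. Leading terms multiply, so $L$ has the same maximum on both sides of the claimed equality. Such forms are dense, so the polytopes agree. In the second assertion, both conditions say that $\New_i(G)+\conv(U)\subseteq\Delta$.
\end{proof}

Now let $T=\{Q_0,\ldots,Q_p\}$ have exactly $p+1$ points, and put
$$D=\det\big(x_i^{Q_j}\big)_{0\leq i,j\leq p}.$$
For each $i$ the set of $x_i$-exponents of $D$ is $T$. Swapping any two of the blocks $x_0,\ldots,x_p$ changes the sign of $D$, and equating them gives zero.

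\begin{lemma}\label{factors}
If $\Gamma$ is not one-dimensional, then every irreducible factor of $D$ involves $x_0$.
\end{lemma}
\begin{proof}
Suppose that some irreducible factor does not, and let $m$ be the number of blocks it involves. It is not a unit, so $1\leq m\leq p$. By permuting the blocks we obtain, for every $m$-element subset $I\subseteq\{0,\ldots,p\}$, an irreducible factor $h_I$ of $D$ that involves exactly the $x_i$ with $i\in I$. No two of these are associates, so their product divides $D$.

If $m=1$, then up to a unit $h_{\{0\}}$ is a Laurent polynomial in $x_0$ alone. It therefore divides the coefficient of $x_1^{Q_1}\cdots x_p^{Q_p}$ in $D$. That coefficient is the unit $x_0^{Q_0}$, which is absurd.

So $2\leq m\leq p$, and the number of sets $I$ containing $0$ is $\binom{p}{m-1}\geq p$. Hence we can write $D=f_1\cdots f_p$ with every $f_j$ involving $x_0$. Order $\ZZ^n$ lexicographically, choose two $x_0$-exponents $P_j<P_j+v_j$ of each $f_j$, and put $P=P_1+\ldots+P_p$. By lemma \ref{newton} the $p+1$ lattice points
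$$P<P+v_1<P+v_1+v_2<\ldots<P+v_1+\ldots+v_p$$
lie in $\New_0(D)=\Gamma$, so they are all the points of $T$. In particular $v_1$ is the second smallest point of $T$ minus the smallest. The numbering of the $f_j$ was arbitrary, so the same is true of every $v_j$. Thus $v_1=\ldots=v_p$ and $\Gamma$ is one-dimensional, a contradiction.
\end{proof}

\begin{theorem}\label{general}
Suppose that $\Gamma$ is non-empty and not one-dimensional. Let $p=\#T-1$ and $Y=\{P\in\ZZ^n\mid P+T\subseteq S\}$. Then $Z_p$ consists of the products $gD$, where $g\in B$ is symmetric in $x_1,\ldots,x_p$ and has its exponents in each of these blocks in $Y$. In particular
$$\dim Z_p=\binom{\#Y+p-1}{p}.$$
\end{theorem}
\begin{proof}
Let $F\in Z_p$. The system (\ref{system}) has rank $p$ and $p+1$ unknowns, and the coefficients of $D$ form a non-zero solution. So $bF=aD$ for some $a,b\in B$ with $b\neq0$. By lemma \ref{newton} no factor of $b$ involves $x_0$, so $b$ is coprime to $D$ by lemma \ref{factors}. Hence $a=bg$ with $g\in A$, and $F=gD$. Comparing coefficients with respect to $x_0$ in $a=bg$ shows that $g\in B$.

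For any $g\in B$, the product $gD$ has its $x_0$-exponents in $T$ and vanishes when two blocks are equated. So it satisfies (c), and it satisfies (a) exactly when $g$ is symmetric. By lemma \ref{newton} it satisfies (b) exactly when the $x_i$-exponents of $g$ lie in $Y$ for all $i\geq1$. The orbit sums of the monomials $x_1^{P_1}\cdots x_p^{P_p}$ with $P_i\in Y$ form a basis of the space of such $g$. There is one for each multiset of $p$ points of $Y$.
\end{proof}

Up to sign, the products of $D$ with these orbit sums are the basis elements constructed in \cite{lemmens}.

\medskip
\noindent\textbf{Example.}\newline
For the $4$-fold Veronese surface, $T=\{(1,1),(2,1),(1,2)\}$ has ten translates in $S$. So $\kappa_{10,2}=\dim Z_2=\binom{11}{2}=55$, as computed in \cite{ccdl}. For $T=\{0,1,2\}\subseteq\ZZ$, on the other hand, $D=(x_1-x_0)(x_2-x_0)(x_2-x_1)$ has a factor that does not involve $x_0$. In the one-dimensional case we divide only by the factors that do.

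\begin{theorem}\label{line}
Suppose that $\Gamma$ is one-dimensional with $r+1$ lattice points, and that exactly $\ell$ lines parallel to $\Gamma$ meet $S$. Then for $0\leq p\leq r$
$$\dim Z_p=(r-p+1)\binom{\#S-\ell}{p}.$$
\end{theorem}
\begin{proof}
After translating $T$ and changing the basis of $\ZZ^n$, we have $T=\{0,e,\ldots,re\}$ with $e=(1,0,\ldots,0)$. Put $s_i=x_i^e$. An element $F\in A$ with $x_0$-exponents in $T$ is a polynomial in $B[s_0]$ of degree at most $r$, and (c) says that it has the distinct roots $s_1,\ldots,s_p$. As $B$ is a domain, this means that
$$F=GE,\qquad E=(s_0-s_1)\cdots(s_0-s_p),$$
with $G\in B[s_0]$ of degree at most $r-p$. The factor $E$ is symmetric in $x_1,\ldots,x_p$ and stays non-zero when two of these blocks are equated. So $F$ is alternating if and only if $G$ is. For $i\geq1$ the $x_i$-exponents of $E$ are $0$ and $e$. So by lemma \ref{newton}, $F$ satisfies (b) if and only if, for all $i\geq1$, the $x_i$-exponents of $G$ lie in $S'=\{P\in S\mid P+e\in S\}$. The first part of lemma \ref{dictionary}, applied to $G$, now gives
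$$Z_p\cong\bigwedge^pV_{S'}\otimes V_{\{0,e,\ldots,(r-p)e\}}.$$
Each of the $\ell$ lines meets $S$ in a string of consecutive lattice points, of which only the last is missing from $S'$. Hence $\#S'=\#S-\ell$.
\end{proof}

\end{document}
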